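\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\coh}{\mathrm{Coh}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}

\title{Categorical diagonalization and sections of projective space}
\author{Claude}
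\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Gorsky, Negu\c{t} and Rasmussen characterizes the diagonalizable objects $F$ of a monoidal category by a pair of adjoint functors to the derived category of $\PP^n_A$, where $A=\End(\one)$. We give a short proof: a contraction of the Koszul complex exhibits $F$ as a line bundle on $\Spec A$, and the functors come from the resulting section of $\PP^n_A$. When $F$ is a complex, we obtain the adjoint pair from a mapping telescope and Nakayama's lemma, and we show by an example that it need not be monoidal. Neither argument uses Beilinson's theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Elias and Hogancamp \cite{EH1} lifted the equation $\prod_i (f-\lambda_i)=0$ from linear algebra to monoidal categories, in order to construct categorified Young symmetrizers \cite{EH2}. Consider a monoidal category $\cat$, an object $F$, grading shifts $\lambda_0,\ldots,\lambda_n$ and morphisms $\alpha_i:\lambda_i\cdot\one\to F$. One says that $F$ is \textbf{diagonalizable}, with \textbf{eigenmaps} $\alpha_i$, if the \textbf{Koszul complex}:
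\begin{equation}
K=\Cone(\alpha_0)\otimes\cdots\otimes\Cone(\alpha_n)
\end{equation}
is contractible. Gorsky, Negu\c{t} and Rasmussen observed that the basic instance of this notion is the line bundle $\CO(1)$ on projective space, together with the coordinates $z_0,\ldots,z_n$. Their Theorem 1.6 in \cite{GNR} asserts that every instance is pulled back from this one. The purpose of the present paper is to give a more elementary proof.

\subsection{}
Throughout, $\cat$ is an additive Karoubian monoidal category, graded by the characters of a torus $T$. The ungraded case is that of trivial $T$. As in \cite[Sections 4.2 and 4.5]{GNR}, we assume that $A=\End_\cat(\one)$ is Noetherian, that $\Hom(\one,X)$ is a finitely generated $A$--module for all $X\in\cat$, and that $F$ is invertible. The torus acts on $\PP^n_A$ so that $z_i$ has weight $\lambda_i$. Here is \cite[Theorem 1.6]{GNR}, with the properties of the functors which are required in \cite[Definition 4.6 and Lemma 7.8]{GNR}.

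\begin{theorem}
\label{th:main}
An object $F\in\cat$ is diagonalizable with eigenmaps $\alpha_0,\ldots,\alpha_n$ if and only if there is a pair of adjoint exact functors, compatible with the gradings:
$$
\iota^*:D^-(\coh_T(\PP^n_A))\rightleftarrows K^-(\cat):\iota_*
$$
such that $\iota^*$ is monoidal, $\iota^*\CO(1)=F$, $\iota^*z_i=\alpha_i$, and the projection formula holds:
\begin{equation}
\label{eqn:projection}
\iota_*(\iota^*M_1\otimes X\otimes\iota^*M_2)\cong M_1\otimes\iota_*X\otimes M_2.
\end{equation}
If $A$ is regular, the same is true for the categories $D^b(\coh_T(\PP^n_A))$ and $K^b(\cat)$.
\end{theorem}

Regularity is implicit in the bounded statement, since otherwise the derived tensor product does not preserve $D^b$. The Karoubian assumption is also needed only there, since adding images of idempotents does not change $K^-(\cat)$.

The argument in \cite{GNR} first constructs functors to graded modules over $A[z_0,\ldots,z_n]$. For this it assumes that the algebra $\bigoplus_k\Hom(\one,F^k)$ is commutative and that the resulting modules are finitely generated. It then descends to $\PP^n_A$ by Beilinson's description of the derived category \cite{Be}. We need none of these steps or assumptions. We show that $F$ is a direct summand of a sum of copies of $\one$, so that it is an ordinary line bundle on $\Spec A$, generated by the $\alpha_i$. The map $\iota$ is then a composition:
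$$
\cat\longrightarrow\Spec A\longrightarrow\PP^n_A.
$$

\subsection{}
Although \cite[Theorem 1.6]{GNR} is stated for $F\in\cat$, the definition of diagonalizability allows complexes $F\in K^b(\cat)$. In the motivating example of the full twist, the eigenvalues even involve homological shifts \cite{EH2}. We cover this situation too, by allowing $T$ to have a \textbf{homological factor}, whose characters act by the even shifts $[2r]$.

For a complex, the eigenmaps commute only up to homotopy, so one cannot simply substitute $\alpha_i$ for $z_i$ in a complex of free modules. In place of the commutativity assumption of \cite{GNR}, we require that:
\begin{equation}
\label{eqn:central}
\alpha_i\otimes\Id_F=\Id_F\otimes\alpha_i\quad\text{in }K^b(\cat),\qquad i=0,\ldots,n.
\end{equation}
This condition is necessary for a monoidal $\iota^*$ to exist; compare the primary obstruction of \cite[Section 1.4]{EH1}. It implies $\alpha_i\otimes\alpha_j=\alpha_j\otimes\alpha_i$, so the ring $R=A[z_0,\ldots,z_n]$ acts on the right hand side of \eqref{eqn:sections} below, by $z_i\cdot f=\alpha_i\otimes f$.

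\begin{theorem}
\label{th:complex}
Suppose that $F\in K^b(\cat)$ and $\alpha_0,\ldots,\alpha_n$ satisfy \eqref{eqn:central}. Then $F$ is diagonalizable with these eigenmaps if and only if there are exact functors, compatible with the gradings:
$$
\iota^*:\perf_T(\PP^n_A)\to K^b(\cat),\qquad \iota_*:K^b(\cat)\to D(\qcoh_T(\PP^n_A))
$$
with a natural isomorphism $\Hom(\iota^*M,X)\cong\Hom(M,\iota_*X)$, and a natural isomorphism of graded $R$--modules:
\begin{equation}
\label{eqn:sections}
\bigoplus_{k\ge0}\Hom(\CO(-k),\iota_*X)\cong\bigoplus_{k\ge0}\Hom(\one,F^k\otimes X).
\end{equation}
One may arrange that $\iota^*(M(1))\cong F\otimes\iota^*M$, so that $\iota^*\CO(k)\cong F^k$ for all integers $k$. If $T$ has no homological factor, then $\iota_*$ takes values in $D^b(\coh_T(\PP^n_A))$. If moreover $A$ is regular, we thus obtain an adjoint pair:
$$
\iota^*:D^b(\coh_T(\PP^n_A))\rightleftarrows K^b(\cat):\iota_*.
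$$
\end{theorem}

Formula \eqref{eqn:sections} is the prescription for $\iota_*$ in \cite[Section 4.5]{GNR}. We do not claim that $\iota^*$ is monoidal in Theorem \ref{th:complex}. In Section \ref{sec:example} we give a complex which satisfies both \eqref{eqn:central} and the commutativity assumption of \cite{GNR}, and for which no monoidal $\iota^*$ exists. That example uses a homological shift. We do not know whether there is one without such shifts.

\subsection{}
The link between diagonalization and projective space is due to \cite{GNR}, and so is the functor to $\Spec A$ in Subsection \ref{sub:affine}. For cocomplete symmetric tensor categories, a universal property of $\qcoh(\PP^n)$ was proved earlier by Brandenburg \cite{Br}. The telescope of Subsection \ref{sub:towers} comes from the standard bimodule resolution of a tensor algebra, and we use it to run the Eckmann--Hilton argument on the level of chains. For other ways to strictify homotopy actions and homotopy central objects, see \cite{Ke,EH3}. Lemma \ref{lem:nakayama} is a standard piece of Koszul duality. The example in Section \ref{sec:example} is modeled on \cite[Sections 1.5 and 1.6]{EH1}.

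\subsection{}
The paper is organized as follows:
\begin{itemize}
\item In Section \ref{sec:object}, we prove Theorem \ref{th:main}.
\item In Section \ref{sec:complex}, which is independent of that proof, we prove Theorem \ref{th:complex}.
\item In Section \ref{sec:example}, we show that monoidality can fail for complexes.
\end{itemize}

\section{Objects and line bundles}
\label{sec:object}

\subsection{Notations}
We take $\cat$ to be strict, and write $F^k$ for tensor powers. All modules and sheaves are $T$--equivariant, and $\Hom$ denotes the sum of the morphism spaces of all weights. Thus $\alpha_i$ is a homogeneous element of $\Hom(\one,F)$, and we usually omit grading shifts. For $a\in A$ and $f:\one\to X$, the interchange law gives:
\begin{equation}
\label{eqn:scalars}
a\otimes f=f\circ a=f\otimes a.
\end{equation}
In particular $A$ is commutative, and $\Gamma(X):=\Hom(\one,X)$ is an $A$--module. Since $F$ is invertible, the map $a\mapsto a\otimes\Id_F$ is an isomorphism $A\cong\End(F)$.

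\subsection{The affine base}
\label{sub:affine}
Let $\cat_0\subset\cat$ consist of the direct summands of finite sums of shifts of $\one$. For $Y\in\cat_0$ and $X\in\cat$, the natural maps:
\begin{equation}
\label{eqn:three}
\begin{gathered}
\Hom(Y,X)\to\Hom_A(\Gamma Y,\Gamma X),\\
\Gamma Y\otimes_A\Gamma X\to\Gamma(Y\otimes X),\qquad
\Gamma X\otimes_A\Gamma Y\to\Gamma(X\otimes Y)
\end{gathered}
\end{equation}
are isomorphisms, because they are additive in $Y$ and are isomorphisms for $Y=\one$. Hence $\Gamma$ is a monoidal equivalence between $\cat_0$ and the category of finitely generated projective $A$--modules. Applying it term by term, we identify $K^-(\cat_0)$ with $D^-(\coh_T(\Spec A))$, and we obtain:
$$
p^*:D^-(\coh_T(\Spec A))\rightleftarrows K^-(\cat):p_*
$$
where $p^*$ is the inclusion of $K^-(\cat_0)$ and $p_*=\Gamma$. The functor $p^*$ is monoidal. The first isomorphism in \eqref{eqn:three} says that $p_*$ is its right adjoint, and the other two give the projection formula.

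\subsection{Splitting the Koszul complex}

\begin{lemma}
\label{lem:split}
If $F\in\cat$ and $K\simeq0$, then $\Id_F=\sum_i\alpha_i\gamma_i$ for some homogeneous $\gamma_i:F\to\one$.
\end{lemma}

\begin{proof}
The complex $K$ begins with the map $(\pm\alpha_i):\one\to F^{\oplus(n+1)}$, and a contracting homotopy provides a left inverse. So there are $\beta_i:F\to\one$ such that the elements $a_i=\beta_i\alpha_i\in A$ have weight zero and sum to $1$. Write $\alpha_i\beta_i=b_i\otimes\Id_F$ with $b_i\in A$. By \eqref{eqn:scalars}, we have:
$$
a_i^2=\beta_i(\alpha_i\beta_i)\alpha_i=a_ib_i.
$$
The $a_i$ generate the unit ideal, hence so do their squares, and hence so do the $b_i$. If $\sum_ic_ib_i=1$ with $c_i$ of weight zero, then we may take $\gamma_i=c_i\beta_i$.
\end{proof}

\subsection{Proving Theorem \ref{th:main}}
Suppose that $K\simeq0$. By Lemma \ref{lem:split}, we have $F\in\cat_0$, and the projective module $L=\Gamma F$ is generated by $\alpha_0,\ldots,\alpha_n$. It has rank one, because $\End_A(L)=\End(F)=A$. A line bundle with $n+1$ generating sections defines a map to projective space \cite[II.7.1]{Ha}, so we get a section:
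$$
s:\Spec A\hookrightarrow\PP^n_A,\qquad s^*\CO(1)=L,\qquad s^*z_i=\alpha_i.
$$
It is $T$--equivariant because the $\alpha_i$ are homogeneous. Define:
$$
\iota^*=p^*\circ Ls^*,\qquad \iota_*=s_*\circ p_*.
$$
Adjointness, monoidality and the projection formula hold for $p$ and for the closed embedding $s$, so they hold for $\iota$. Moreover, $\iota^*\CO(1)=p^*L=F$ and $\iota^*z_i=\alpha_i$. The functor $\iota_*$ preserves boundedness. If $A$ is regular, then bounded coherent complexes on $\PP^n_A$ are perfect, so $\iota^*$ preserves boundedness as well.

Conversely, if $\iota^*$ exists, then $K\cong\iota^*\left(\bigotimes_i\Cone(z_i)\right)$. This vanishes, because the Koszul complex of $z_0,\ldots,z_n$ is exact on $\PP^n_A$. \qed

\begin{remark}
\label{rem:strict}
Let $F$ be a complex with $K\simeq 0$. No component of the differential of $K$ lands in the summand $\one$, so a contracting homotopy still gives $\sum_i\beta_i\alpha_i=1$, although the $\beta_i$ need not be chain maps. If \eqref{eqn:central} holds as an equality of chain maps, then:
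$$
\Id_F=\sum_i(\beta_i\otimes\Id)(\alpha_i\otimes\Id)=\sum_i(\beta_i\otimes\Id)(\Id\otimes\alpha_i)=\sum_i\alpha_i\beta_i
$$
and therefore $d_F=\sum_id_F\alpha_i\beta_i=0$. Thus the homotopies in the next section cannot be avoided for any complex with nonzero differential.
\end{remark}

\section{Complexes and telescopes}
\label{sec:complex}

\subsection{Making the eigenmaps commute}
\label{sub:towers}
We first replace the powers of $F$ by homotopy equivalent complexes, on which the eigenmaps commute strictly.

\begin{definition}
A \textbf{tower} is a sequence $(M_k)_{k\in\mathbb{Z}}$ of bounded complexes, zero for $k<0$, with chain maps $m:M_k\otimes F\to M_{k+1}$ which are homotopy equivalences for $k\ge0$. An \textbf{operator} is a homogeneous family of chain maps $M_k\to M_{k+1}$ which commutes with $m$. Given $r$ commuting operators, we write:
$$
\Kos(M)_k=\left[M_k\to M_{k+1}^{\oplus r}\to\cdots\to M_{k+r}\right]
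$$
for the total complex of their Koszul complex.
\end{definition}

\begin{proposition}
\label{prop:tower}
Under assumption \eqref{eqn:central}, there is a tower $E$ with commuting operators $z_0,\ldots,z_n$ such that, for all $k\ge0$:
\begin{itemize}
\item[(a)] there are homotopy equivalences $E_k\simeq F^k$ which identify $z_i$ with $\alpha_i\otimes\Id$ in $K^b(\cat)$;
\item[(b)] $\Kos(E)_k\simeq F^k\otimes K$.
\end{itemize}
\end{proposition}

\begin{proof}
We start from the tower $(F^k)_{k\geq 0}$ and add one operator at a time. Let $M$ be a tower with some commuting operators. Let $\alpha$ be a chain map representing the next eigenmap, and choose $h:F\to F^2$ with $dh+hd=\alpha\otimes\Id-\Id\otimes\alpha$. Form the mapping telescope:
$$
M'_k=\Cone\Bigg(V_k=\bigoplus_{\substack{a+b=k\\ b\ge1}}M_a\otimes F^b\ \xrightarrow{\ \partial\,=\,\Id-m\otimes\Id\ }\ U_k=\bigoplus_{\substack{a+b=k\\ b\ge0}}M_a\otimes F^b\Bigg)
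$$
with the structure maps $M'_k\otimes F\to M'_{k+1}$ given by $F^b\otimes F=F^{b+1}$. Let $j:M_k\to M'_k$ be the inclusion of the summand $b=0$. Let $\varepsilon:M'_k\to M_k$ be zero on $V_k$, and the iterate of $m$ on $U_k$. Then $\varepsilon j=\Id$, and the cokernel of $j$ is the cone of a unitriangular automorphism of $V_k$. So $j$ and $\varepsilon$ are inverse homotopy equivalences. Since $\varepsilon$ commutes with the structure maps, $M'$ is a tower.

Define $u:U_k\to U_{k+1}$, $v:V_k\to V_{k+1}$ and $H:V_k\to U_{k+1}$ on the summand $M_a\otimes F^b$ by:
$$
u=\Id_{M_a}\otimes\alpha\otimes\Id_{F^b},\qquad
v=\Id_{M_a\otimes F}\otimes\alpha\otimes\Id_{F^{b-1}},\qquad
H=\Id_{M_a}\otimes h\otimes\Id_{F^{b-1}}.
$$
The terms involving $m$ cancel in $u\partial-\partial v$, which leaves:
$$
u\partial-\partial v=\Id_{M_a}\otimes(\alpha\otimes\Id-\Id\otimes\alpha)\otimes\Id_{F^{b-1}}=dH+Hd.
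$$
Hence $z(x,y)=(vx,Hx+uy)$ is a chain map $M'_k\to M'_{k+1}$. It commutes with adding a factor $F$ on the right, so it is an operator. The old operators act on $M'$ through the factors $M_a$. They commute with $j$ and $\varepsilon$, and also with $z$, which is the identity on those factors. Finally, we have the equality:
\begin{equation}
\label{eqn:new}
\varepsilon zj=m\circ(\Id\otimes\alpha).
\end{equation}
Let $E$ be the result of $n+1$ such steps. Then \eqref{eqn:new} and \eqref{eqn:central} give (a).

For (b), form Koszul complexes with respect to the old operators. The maps $j$ and $\varepsilon$ induce inverse homotopy equivalences between $\Kos(M)_k$ and $\Kos(M')_k$, and $m$ induces an equivalence $\Kos(M)_k\otimes F\simeq\Kos(M)_{k+1}$ for $k\ge0$. So \eqref{eqn:new} implies:
$$
\Cone\big(z:\Kos(M')_k\to\Kos(M')_{k+1}\big)\simeq\Kos(M)_k\otimes\Cone(\alpha).
$$
The left hand side is the Koszul complex of the old operators together with $z$, and (b) follows by induction.
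\end{proof}

\subsection{The direct image}
In this subsection and the next, we assume that $K\simeq0$. For $X\in K^b(\cat)$, consider:
$$
N(X)=\bigoplus_{k\ge0}\Hom^\bullet(\one,E_k\otimes X)
$$
where $\Hom^\bullet$ is the complex of morphisms. The ring $A$ acts by precomposition and the $z_i$ act by postcomposition, so $N(X)$ is a complex of graded $R$--modules. We define $\iota_*X$ to be the associated complex of sheaves on $\PP^n_A$. Clearly, $\iota_*$ is an exact functor. Below, the word ``degree'' refers to the index $k$.

\begin{lemma}
\label{lem:nakayama}
Let $N$ be a complex of graded $R$--modules which vanishes in negative degrees, and let $W_l$ be the degree $l$ part of $A\otimes^L_RN$. If $W_l$ is acyclic for all $l>n$, then $N$ is quasi-isomorphic to an iterated cone of shifts of the complexes $R(-l)\otimes_AW_l$, where $0\le l\le n$.
\end{lemma}

\begin{proof}
Set $N^{(0)}=N$ and $N^{(l+1)}=\Cone\big(R(-l)\otimes_AN^{(l)}_l\to N^{(l)}\big)$. By induction, $N^{(l)}$ is acyclic in degrees $<l$, and $A\otimes_R^LN^{(l)}$ agrees with $A\otimes_R^LN$ in degrees $\ge l$. Computing the degree $l$ part by the Koszul resolution of $A$, we find $N^{(l)}_l\simeq W_l$. So for $l>n$ the map $N^{(l)}\to N^{(l+1)}$ is a quasi-isomorphism, and therefore $N^{(n+1)}$ is acyclic in every degree.
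\end{proof}

For $N=N(X)$, the Koszul resolution gives $W_l=\Hom^\bullet(\one,\Kos(E)_{l-n-1}\otimes X)$. This is acyclic for $l>n$ by Proposition \ref{prop:tower}(b), so the Lemma applies. It has two consequences.

Firstly, the natural map $R_d\to R\Gamma(\PP^n_A,\CO(d))$ is a quasi-isomorphism for $d\ge-n$ by \cite[III.5.1]{Ha}. Hence, for $k\ge0$, the natural map $N_k\to R\Gamma(\PP^n_A,\widetilde N(k))$ is a quasi-isomorphism when $N=R(-l)\otimes_AW_l$ with $l\leq n$, and therefore when $N=N(X)$. Together with Proposition \ref{prop:tower}(a), this proves \eqref{eqn:sections}.

Secondly, $\iota_*X$ is an iterated cone of shifts of the complexes $\CO(-l)\otimes_AW_l$, where $0\le l\le n$. If $T$ has no homological factor, then each $W_l$ is a bounded complex of finitely generated $A$--modules, so $\iota_*X$ is bounded and coherent.

Note also that $m$ induces an $R$--linear map $N(F\otimes X)\to N(X)(1)$, which is a quasi-isomorphism in all degrees $k\ge0$. Therefore:
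\begin{equation}
\label{eqn:twist}
\iota_*(F\otimes X)\cong(\iota_*X)(1).
\end{equation}

\subsection{The inverse image}
Let us say that $Y\in K^b(\cat)$ \textbf{represents} a perfect complex $M$ if there is a map $M\to\iota_*Y$ which induces isomorphisms $\Hom(Y,X)\cong\Hom(M,\iota_*X)$ for all $X$. By \eqref{eqn:sections}, the object $F^{-k}$ represents $\CO(-k)$ for $k\ge0$.

If $Y,Y'$ represent $M,M'$, then any map $f:M\to M'$ induces a map $g:Y\to Y'$, and $\Cone(g)$ represents $\Cone(f)$ by the five lemma. Representability also passes to shifts. It passes to direct summands, because the bounded homotopy category of a Karoubian category is Karoubian \cite[Theorem 2.8]{BS}.

These operations produce every perfect complex $M$ from the $\CO(-k)$. Indeed, $M$ has a bounded above resolution $P$ by finite sums of equivariant twists of the $\CO(-k)$, $k\ge0$. For large $r$, the cone of $P^{\ge-r}\to M$ has the form $G[r+1]$ for a sheaf $G$. Since $M$ is perfect, $\Hom(M,G[r+1])=0$ once $r$ exceeds a bound depending only on $M$. Then $M$ is a direct summand of $P^{\ge-r}$.

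So every perfect $M$ is represented by an object $\iota^*M$. This defines the functor $\iota^*$, which is exact by the above description of cones. The isomorphism $\iota^*(M(1))\cong F\otimes\iota^*M$ follows from \eqref{eqn:twist} by adjunction. If $A$ is regular, then $\perf_T(\PP^n_A)=D^b(\coh_T(\PP^n_A))$. This proves all the claims of Theorem \ref{th:complex} for diagonalizable $F$.

\subsection{The converse}
Suppose now that \eqref{eqn:sections} holds. Then the module of sections of $\mathcal H^0(\iota_*X)$ over the affine chart $\{z_i\neq0\}$ is:
$$
\Gamma_i(X)=\varinjlim_k\Hom(\one,F^k\otimes X)
$$
where the transition maps are $f\mapsto\alpha_i\otimes f$. The functor $\Gamma_i$ is homological, and $\Gamma_i(F\otimes X)\cong\Gamma_i(X)$. By \eqref{eqn:central}, it sends every map $\alpha_i\otimes\Id_X$ to an isomorphism. Hence it kills $F^a\otimes\Cone(\alpha_i)\otimes X$ for all $a$ and $X$.

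For any $Y$, the complex $K\otimes Y$ is an iterated cone of objects of this form. So $\iota_*(K\otimes Y)$ vanishes on every chart, and \eqref{eqn:sections} gives $\Hom(\one,K\otimes Y)=0$. Taking $Y$ to be a shift of $F^{-a}$, we see that there are no nonzero maps from any shift of $F^a$ to $K$. But $K$ is an iterated cone of such shifts, so $\Hom(K,K)=0$. This completes the proof of Theorem \ref{th:complex}. \qed

\begin{remark}
If a character $\chi$ of $T$ acts by $[2]$ and $\cat\neq0$, then adjunction gives nonzero equivariant maps $\chi^r\CO[-2r]\to\iota_*\one$ for all integers $r$. So $\iota_*\one$ is unbounded, and the restriction on $T$ in the last part of Theorem \ref{th:complex} is necessary.
\end{remark}

\section{Example: two strands in characteristic two}
\label{sec:example}

\subsection{The complex}
We work over $\FF_2$, where there are no signs and odd homological shifts may serve as eigenvalues. Let $A=\FF_2[y]$, and let $\cat$ be the category of graded $A$--bimodules generated by $\one=A$ and:
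$$
B=A\otimes_{\FF_2[y^2]}A.
$$
Let $\delta=y\otimes1+1\otimes y\in B$, and let $\mu:B\to\one$ be the multiplication map. Consider the Rouquier complex:
$$
F=\big[B\xrightarrow{\ \mu\ }\one\big]
$$
with $\one$ in homological degree $0$. Its inverse is $[\one\xrightarrow{\delta}B]$, by the usual Gaussian elimination based on $B\otimes B\cong B\oplus B$. Let $\alpha_0:\one\to F$ be the inclusion, and let $\alpha_1:\one[1]\to F$ be given by $1\mapsto\delta$. Then:
$$
\Cone(\alpha_0)\simeq B[1],\qquad\Cone(\alpha_1)=\big[\one\xrightarrow{\ \delta\ }B\xrightarrow{\ \mu\ }\one\big].
$$
The second complex is split exact as a complex of $(\FF_2[y^2],A)$--bimodules. Hence $B\otimes\Cone(\alpha_1)$ is contractible, and $F$ is diagonalizable.

In particular $B\otimes F\simeq B[1]$. By induction, $F^k$ is homotopy equivalent to a complex $[B\to\cdots\to B\to\one]$ with $k$ copies of $B$. Since $\Hom(\one,B)=A\delta$, every bihomogeneous component of $\Hom(\one,F^k)$ has dimension at most $1$ over $\FF_2$. If $f$ is a nonzero element of such a component, then $f\otimes\Id_F$ and $\Id_F\otimes f$ are nonzero and of the same bidegree, so they are equal. Thus \eqref{eqn:central} holds, and the algebra $\bigoplus_k\Hom(\one,F^k)$ is commutative.

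\subsection{Failure of monoidality}
Suppose that $\iota^*$ is an exact monoidal functor with $\iota^*y=y$ and $\iota^*z_0=\alpha_0$. On any complex of sheaves we have $y\otimes\Id=\Id\otimes y$. Applying $\iota^*$ to this equality for $\Cone(z_0)$, we conclude that the left and right actions of $y$ on $B$ coincide. This is false, since their difference is multiplication by $\delta$.

A different choice of eigenmaps does not help. Every homogeneous chain map from a shift of $\one$ to $F$ is a multiple of $\alpha_0$ or of $\alpha_1$, and every map $B\to\one$ kills $\delta$. So the identity $\sum_i\beta_i\alpha_i=1$ of Remark \ref{rem:strict} forces $\alpha_0$ to occur in every family of eigenmaps which diagonalizes $F$.

\begin{thebibliography}{GNR}

\bibitem[BS]{BS} P. Balmer, M. Schlichting, \emph{Idempotent completion of triangulated categories}, J. Algebra 236 (2001), 819--834.

\bibitem[Be]{Be} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 214--216.

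\bibitem[Br]{Br} M. Brandenburg, \emph{Tensorial schemes}, arXiv:1110.6523.

\bibitem[EH1]{EH1} B. Elias, M. Hogancamp, \emph{Categorical diagonalization}, arXiv:1707.04349.

\bibitem[EH2]{EH2} B. Elias, M. Hogancamp, \emph{Categorical diagonalization of full twists}, arXiv:1801.00191.

\bibitem[EH3]{EH3} B. Elias, M. Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.

\bibitem[GNR]{GNR} E. Gorsky, A. Negu\c{t}, J. Rasmussen, \emph{Flag Hilbert schemes, colored projectors and Khovanov-Rozansky homology}, Adv. Math. 378 (2021), 107542. Numbering refers to arXiv:1608.07308.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Ke]{Ke} B. Keller, \emph{Bimodule complexes via strong homotopy actions}, arXiv:math/9910178.

\end{thebibliography}

\end{document}
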